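\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\finish}{\hfill$\blacksquare$\par\medskip}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}

\title{A Short Proof of the Balanced Convex Partition Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Sober\'on and Karasev showed that $\R^d$ can be cut into any prescribed number of convex parts that share $d$ given measures equally. We give a short proof of this theorem. Its only ingredients are the Borsuk--Ulam theorem for $\Z_p$ acting on a sphere, dominated convergence and induction. It needs neither optimal transport nor the topology of configuration spaces, and it applies directly to all finite measures that vanish on hyperplanes.
\end{abstract}

\section{Introduction}

By a \emph{mass} in $\R^d$ we mean a finite Borel measure for which every hyperplane is a null set. A \emph{convex partition} of $\R^d$ is a finite family of closed convex sets that cover $\R^d$ and whose interiors do not overlap. The model for results on dividing masses is the following (see \cite{RPS22} for a survey).

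\medskip
\noindent\textbf{Theorem A (Ham Sandwich \cite{ST42}).}
Any $d$ masses in $\R^d$ have a common bisecting hyperplane.
\medskip

For an arbitrary number of parts, the plane was settled first. Bespamyatnikh, Kirkpatrick and Snoeyink treated finite point sets, and Sakai treated measures.

\medskip
\noindent\textbf{Theorem B (\cite{BKS00,Sak02}).}
Two absolutely continuous, boundedly supported measures in $\R^2$, each of total measure a positive integer $k$, admit a convex partition into $k$ parts on each of which both measures equal $1$.
\medskip

B\'ar\'any conjectured that the same holds for $d$ measures in $\R^d$. Sober\'on \cite{Sob12} and Karasev \cite{Kar10} confirmed this independently, and their theorem is the subject of this note.

\medskip
\noindent\textbf{Theorem 1.}
Let $k$ and $d$ be positive integers, and let $\mu_1,\ldots,\mu_d$ be masses in $\R^d$, each of total measure $k$. Then $\R^d$ has a convex partition $C_1,\ldots,C_k$ with $\mu_i(C_j)=1$ for every $i$ and $j$.
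\medskip

In \cite{Sob12} this is stated for ``nice'' measures. These are finite and absolutely continuous, so they are masses. The extension to masses is known to follow by approximation \cite{KHA14}; here it needs no separate argument.

The proofs we know of follow two routes. Sober\'on's, which is close to that of Hubard and Aronov \cite{HA10}, needs little topology. It relies instead on the existence, uniqueness and continuity of the weights that give the cells of a power diagram prescribed measures, and on an analysis of these weights when sites collide. Karasev avoids the weights by using the partitions defined by tuples of distinct affine functions. He then needs a Borsuk--Ulam theorem for configuration spaces, which is proved by homology with twisted coefficients in \cite{Kar10,KHA14} and by equivariant obstruction theory in \cite{BZ14}.

We show that both costs can be avoided. To state the one topological fact we use, let $p$ be a prime and put
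$$
W=\{y\in\R^p \mid y_1+\cdots+y_p=0\}.
$$
The group $\Z_p$ acts on $W$ by shifting the coordinates cyclically. Hence it acts on each power $W^m$ and on its unit sphere $S(W^m)$.

\medskip
\noindent\textbf{Theorem C (Borsuk--Ulam for $\Z_p$; see \cite{Dold83}, \cite[Section 6.2]{Mat03}).}
For $d\ge 1$, every continuous $\Z_p$-equivariant map $f:S(W^{d+1})\to W^d$ has a zero.
\medskip

This is an instance of the classical fact that, for free actions of $\Z_p$, no sphere maps equivariantly to a sphere of lower dimension. Our actions are free away from the origin, because each nonzero element generates $\Z_p$ and the only vector of $W$ with equal coordinates is $0$. The usual proof of Theorem C is recalled in Section 4.

We take the use of affine functions from Karasev. From Sober\'on we take the idea of allowing repetitions, settling for cells of integer measure and finishing by induction. The step we add is to smooth the cells before applying Theorem C. The test map is then an explicit integral, continuous on the whole sphere, and coinciding functions require no special treatment.

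\section{Smoothed Power Diagrams}

Let $u=(u_1,\ldots,u_p)$ be a tuple of affine functions on $\R^d$, with repetitions allowed. Let $v_1,\ldots,v_r$ be the distinct functions that occur in it, and for $1\le h\le r$ put
$$
J_h=\{j \mid u_j=v_h\},\qquad
D_h=\{x\in\R^d \mid v_h(x)\ge u_j(x)\mbox{ for all }j\}.
$$
The cells $D_h$ are closed, convex (possibly empty) and cover $\R^d$. Let $N$ be the set of points at which two of $v_1,\ldots,v_r$ agree. It is a union of finitely many hyperplanes, and each point outside $N$ lies in exactly one cell. So $D_1,\ldots,D_r$ is a convex partition, called the \emph{power diagram} of $u$.

Instead of giving a point $x$ to the function that is largest there, we can share it among the $p$ indices in the proportions
$$
\varphi_j(u,x)=\frac{e^{u_j(x)}}{e^{u_1(x)}+\cdots+e^{u_p(x)}},\qquad 1\le j\le p.
$$
These numbers are positive, add up to $1$, and depend continuously on $x$ and on the coefficients of $u$. This ``softmax'' rule is a standard way to smooth a power diagram (see \cite[Chapter 5]{PC19}). All we need to know about it is that scaling the functions up recovers the cells.

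\begin{claim}\label{limit}
Let $u^1,u^2,\ldots$ be $p$-tuples of affine functions that converge coefficientwise to $u$, and define $J_h$ and $D_h$ from $u$ as above. Then, for every mass $\mu$ and every $h$,
$$
\mu(D_h)=\lim_{n\to\infty}\ \sum_{j\in J_h}\int\varphi_j(nu^n,x)\,d\mu(x).
$$
\end{claim}

\noindent\textbf{Proof.}
Fix $x\notin N$, let $D_g$ be the cell that contains it, and choose $l\in J_g$. If $j\notin J_g$, then $u^n_j(x)-u^n_l(x)$ tends to the negative number $u_j(x)-u_l(x)$, so
$$
0<\varphi_j(nu^n,x)\le e^{\,n(u^n_j(x)-u^n_l(x))}\longrightarrow 0.
$$
Since the $\varphi_j$ add up to $1$, the sum $\sum_{j\in J_h}\varphi_j(nu^n,x)$ tends to $1$ if $h=g$ and to $0$ otherwise. Thus, outside $N$, it tends to the indicator function of $D_h$. It is bounded by $1$ and $\mu(N)=0$, so dominated convergence gives the claim.\finish

\section{Main proofs}

One application of Theorem C cuts the space into smaller pieces on which all the masses agree.

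\begin{lemma}\label{split}
Let $p$ be a prime, and let $\mu_1,\ldots,\mu_d$ be masses in $\R^d$, each of total measure $k$. There are a convex partition $D_1,\ldots,D_r$ with $r\ge2$ and positive integers $m_1,\ldots,m_r$ with sum $p$ such that $\mu_i(D_h)=m_hk/p$ for every $i$ and $h$.
\end{lemma}

\noindent\textbf{Proof.}
Identify a point $(a^0,\ldots,a^d)\in W^{d+1}$ with the tuple $u$ of affine functions
$$
u_j(x)=a^0_j+a^1_jx_1+\cdots+a^d_jx_d,\qquad 1\le j\le p.
$$
These functions add up to zero, and $\Z_p$ acts by shifting them cyclically. For each positive integer $n$ and each $1\le i\le d$, define
$$
f_{n,i}(u)=\left(\int\varphi_j(nu,x)\,d\mu_i(x)-\frac kp\right)_{j=1}^{p}.
$$
This vector lies in $W$ because the $\varphi_j$ add up to $1$. It is continuous in $u$ by dominated convergence, and shifting the $u_j$ shifts its coordinates in the same way. Theorem C, applied to $(f_{n,1},\ldots,f_{n,d})$, gives a point $u^n\in S(W^{d+1})$ with
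\begin{equation}\label{fair}
\int\varphi_j(nu^n,x)\,d\mu_i(x)=\frac kp\qquad\mbox{for all }i,j.
\end{equation}

By compactness, a subsequence of $(u^n)$ converges to some $u\in S(W^{d+1})$. Let $D_1,\ldots,D_r$ be the power diagram of $u$, and put $m_h=|J_h|$. These are positive integers with sum $p$. The functions $u_j$ add up to zero and are not all zero, so they are not all equal, and $r\ge2$. Finally, Claim \ref{limit}, whose proof is unchanged when $n$ runs through a subsequence, turns (\ref{fair}) into $\mu_i(D_h)=m_hk/p$.\finish

The theorem now follows by cutting the pieces again.

\medskip
\noindent\textbf{Proof of Theorem 1.}
We use induction on $k$. For $k=1$ the whole space is the only part. For $k\ge2$, apply Lemma \ref{split} with a prime $p$ that divides $k$. The numbers $k_h=m_hk/p$ are positive integers with sum $k$, and each is less than $k$ because $r\ge2$.

For each $h$, the restrictions of $\mu_1,\ldots,\mu_d$ to $D_h$ are masses in $\R^d$ of total measure $k_h$. By induction, $\R^d$ has a convex partition $E_{h,1},\ldots,E_{h,k_h}$ with $\mu_i(D_h\cap E_{h,t})=1$ for all $i$ and $t$. The $k$ sets $D_h\cap E_{h,t}$ are closed and convex, cover $\R^d$ and have pairwise disjoint interiors, so they are the required parts.\finish

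The spherical version, obtained in \cite{Sob12} by approximating a Dirac measure, comes directly from the same argument.

\medskip
\noindent\textbf{Corollary 1.}
Let $k$ be a positive integer, and let $\mu_1,\ldots,\mu_d$ be Borel measures on the unit sphere of $\R^{d+1}$, each of total measure $k$ and vanishing on hyperplanes through the origin. Then $\R^{d+1}$ has a convex partition into cones $C_1,\ldots,C_k$ with apex at the origin such that $\mu_i(C_j)=1$ for every $i$ and $j$.

\medskip
\noindent\textbf{Proof.}
Read a point of $W^{d+1}$ as the tuple of linear functions $u_j(x)=a^0_jx_0+\cdots+a^d_jx_d$ on $\R^{d+1}$. The hyperplanes that make up $N$ now pass through the origin, and all cells and their intersections are cones. The proofs above apply without further change.\finish

\section{Remarks on the proof}

The obvious test map, which records the measure of the region where each $u_j$ is largest, can jump when two of the functions coincide. Deleting such tuples leaves a configuration space, as in \cite{Kar10}. In \cite{Sob12} coincidences are kept, and the test map compares weights instead of measures. Smoothing lets us keep both the sphere and the measures. A function repeated $m$ times in the limit simply collects $m$ of the equal shares in (\ref{fair}).

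The configuration space method does prove more than Theorem 1. For a prime power $k$ it finds the partition among single power diagrams, and it can equalize non-additive quantities such as surface area \cite{KHA14,BZ14}. We do not recover those statements.

\medskip
To show how little topology is involved, we close with the standard proof of Theorem C by Lefschetz numbers (compare \cite{Dold83,Mat03}). Suppose that $f$ has no zero. Regard $Y=S(W^d)$ as the subset of $S(W^{d+1})$ where the last factor vanishes, and let $g:Y\to Y$ be the restriction of $f/\|f\|$. A proper subset of a sphere contracts to a point within that sphere. So $g$ is homotopic to a constant, and its Lefschetz number is $1$.

On the other hand, $Y$ has an invariant triangulation $T$, obtained by radial projection from the barycentric subdivision of the boundary of the polytope $W^d\cap[-1,1]^{pd}$. On a fine enough iterated barycentric subdivision of $T$, the map $g$ has a simplicial approximation. Since the action is free, we can make it equivariant by choosing the image of one vertex in each orbit. Subdivision followed by this approximation is an equivariant chain map from $T$ to itself that induces $g_*$ in homology. Its diagonal entries are integers that are constant on each orbit of simplices. Every such orbit has $p$ elements, as an invariant simplex would have a fixed barycentre. By the Hopf trace formula the Lefschetz number of $g$ is a multiple of $p$, a contradiction.

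\end{document}
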